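\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}

\title{On the Spherical Functions of the Injection Scheme: \\ A Short Proof by Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Dukes, Ihringer and Lindzey for the spherical functions of the Gelfand pair $(S_k\times S_n,\operatorname{diag}(S_k)\times S_{n-k})$. The rows and the columns of a tableau determine two vectors that have only one eigenspace of the injection scheme in common, and the formula is the result of pairing them.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k\le n$, and write $S_{k,n}$ for the set of injections from $[k]=\{1,\dots,k\}$ to $[n]$. The orbits of $S_k\times S_n$ on pairs of injections form an association scheme, the \emph{injection scheme}. Dukes, Ihringer and Lindzey \cite[Theorem 4.6]{DIL} expressed its spherical functions and its character table as signed counts of tabloids. The goal of this note is a simpler proof of their theorem, for all values of the parameters.

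\subsection{Earlier Work on Injections}

We first recall what is known. Greenhalgh \cite{Gr} determined the eigenvalues of the graph that joins two injections when they differ in one position. Strahov \cite{St} treated the case $k=n-1$, for which he found a Murnaghan--Nakayama rule. Lindzey and Rosmanis \cite{LR} studied the scheme in order to prove a quantum query lower bound. The formula of \cite{DIL} holds for every $k$ and $n$, and was used there to compute linear programming bounds for injection codes.

The proof in \cite{DIL}, which is the only one we know of, goes through explicit eigenvectors. It maps a tensor product of two tabloid modules into $\mathbb C[S_{k,n}]$ and shows, by analysing a double signed sum, that a product of two polytabloids has nonzero image. This image is averaged over a point stabilizer, and the average is identified with a spherical function by Frobenius reciprocity. The result is then normalized, and one of the two signed sums is cancelled against the normalizing factor.

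\subsection{Rows and Columns}

Our proof constructs no eigenvector and takes no average. Suppose that two vectors $u$ and $w$ satisfy $\langle w,u\rangle=1$, and that only one eigenspace of a scheme receives a nonzero component from both. Then every matrix $A$ of the scheme has eigenvalue $\langle w,Au\rangle$ on that eigenspace. We take $u$ to indicate the injections that preserve the rows of a tableau, and $w$ to indicate, with signs, those that preserve its columns. The number $\langle w,Au\rangle$ is then exactly the sum in \cite{DIL}.

The ingredients are classical. Pairs of vectors that share only the trivial eigenspace are the design-orthogonal pairs of Delsarte's theory \cite{De,Ro}, and we use the same device with another shared eigenspace. That rows and columns together single out one irreducible goes back to Young; see \cite[Section 2.1]{JK}. For $k=n$ the formula is the familiar expression for a character in terms of a Young symmetrizer, and F\'eray and \'Sniady \cite{FS} have a row and column formula of the same kind for zonal polynomials. From \cite{DIL} we take the statement, the notation, and the choice of nested tableaux $s$ and $t$. The inclusion $C_s\le C_t$ and the horizontal strip observation in Lemma~\ref{lem:uw} also have counterparts there. No result of that paper is assumed.

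\subsection{Outline}

Section 2 recalls tableaux and Young's lemma, and Section 3 recalls the injection scheme. Both consist of textbook material, with short proofs included for completeness. The theorem is stated and proved in Section 4. We end with a question.

\section{Tableaux and Young's Lemma}

We follow \cite{Sa}. A \emph{tableau} $t$ of shape $\lambda\vdash n$ is a bijective filling of the diagram of $\lambda$ by $[n]$. We write $\row_t(i)$ for the row containing $i$, and $R_t,C_t\le S_n$ for the row and column stabilizers. The \emph{tabloid} $\{t\}$ records only the row of each entry. If $\mu$ is contained in $\lambda$, then $\lambda/\mu$ is a \emph{horizontal strip} when it has at most one cell in each column.

The tabloids of shape $\lambda$ form an orthonormal basis of a permutation module for $S_n$. The \emph{Specht module} $S^\lambda$ is the submodule spanned by the vectors $e_t=\sum_{\pi\in C_t}\sgn(\pi)\{\pi t\}$, where $t$ has shape $\lambda$. The Specht modules are a complete list of the complex irreducibles of $S_n$ \cite[Theorem 2.4.6]{Sa}. A vector $y$ is \emph{$C_t$-alternating} if $\pi y=\sgn(\pi)y$ for all $\pi\in C_t$. For example, $e_t$ is $C_t$-alternating.

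\begin{lemma}[Young]\label{lem:young}
Let $\lambda,\beta\vdash n$, and let $t$ have shape $\lambda$. If $S^\beta$ contains a nonzero $R_t$-fixed vector $x$ and a nonzero $C_t$-alternating vector $y$, then $\beta=\lambda$.
\end{lemma}

\begin{proof}
Choose tableaux $p,q$ of shape $\beta$ with $\langle x,e_q\rangle\ne0$ and $\langle y,\{p\}\rangle\ne0$. A transposition in $R_t\cap C_q$ would fix $x$ and negate $e_q$, so there is none. Hence each column of $q$ has at most $j$ entries in the first $j$ rows of $t$. Summing over the columns of $q$ gives $\lambda_1+\dots+\lambda_j\le\beta_1+\dots+\beta_j$ for all $j$. Likewise $R_p\cap C_t$ contains no transposition, which gives the reverse inequalities.
\end{proof}

\section{The Injection Scheme and its Spherical Functions}

\subsection{The Scheme}

Put $X=S_{k,n}$ and $G=S_k\times S_n$, and regard $S_k$ as the subgroup of $S_n$ fixing $k+1,\dots,n$. The group $G$ acts transitively on $X$ by $(a,b)\sigma=b\circ\sigma\circ a^{-1}$, and we abbreviate $(1,b)\sigma$ to $b\sigma$. The inclusion $e\colon[k]\to[n]$ has stabilizer $K=\operatorname{diag}(S_k)\times S_{n-k}$. On the space $\mathbb C[X]$ of functions, $G$ acts by $(gf)(\sigma)=f(g^{-1}\sigma)$. We write $\delta_\sigma$ for the indicator of $\sigma$, and $\langle f,f'\rangle=\sum_\sigma\overline{f(\sigma)}f'(\sigma)$.

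Draw two injections as matchings between disjoint copies of $[k]$ and $[n]$. Their union consists of cycles of lengths $2\gamma_1,2\gamma_2,\dots$ and paths of lengths $2\rho_1,2\rho_2,\dots$, where a doubled edge is a cycle and an isolated vertex is a path. The \emph{cycle-path type} $(\gamma|\rho)$ is a complete invariant for the $G$-orbit of the pair. Let $A_{(\gamma|\rho)}$ be the $0/1$ matrix of this orbit. The \emph{sphere} $C_{(\gamma|\rho)}$ is the set of $\sigma$ for which $(e,\sigma)$ has type $(\gamma|\rho)$; the spheres are the $K$-orbits on $X$.

The matrices $A_{(\gamma|\rho)}$ are symmetric and span the algebra of matrices commuting with $G$, so this algebra is commutative. Therefore $\mathbb C[X]$ is an orthogonal sum of pairwise nonisomorphic irreducibles
\[
V_{\alpha\otimes\beta}\cong S^\alpha\otimes S^\beta\qquad(\alpha\vdash k,\ \beta\vdash n),
\]
and $A_{(\gamma|\rho)}$ acts on each of them as a scalar $P_{\alpha\otimes\beta,(\gamma|\rho)}$. These scalars form the \emph{character table}. The orthogonal projection $E_{\alpha\otimes\beta}$ onto $V_{\alpha\otimes\beta}$ commutes with $G$. By Pieri's rule, the pairs that occur are those for which $\beta/\alpha$ is a horizontal strip; we use this only to index the table.

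\subsection{Spherical Functions}

Let $\chi$ be the character of $V_{\alpha\otimes\beta}$. The corresponding \emph{spherical function} on $X$ is
\[
\omega^{\alpha\otimes\beta}(ge)=\frac1{|K|}\sum_{h\in K}\chi(g^{-1}h)\qquad(g\in G).
\]
It is constant on spheres, and $\omega^{\alpha\otimes\beta}_{(\gamma|\rho)}$ denotes its value on $C_{(\gamma|\rho)}$. The following relation holds for every finite symmetric Gelfand pair; see \cite{BI}.

\begin{prop}\label{prop:eig}
$P_{\alpha\otimes\beta,(\gamma|\rho)}=|C_{(\gamma|\rho)}|\,\omega^{\alpha\otimes\beta}_{(\gamma|\rho)}$.
\end{prop}

\begin{proof}
Drop the index $\alpha\otimes\beta$ and put $d=\dim V$. From $E=\frac d{|G|}\sum_g\chi(g^{-1})g$ we get $E\delta_e=\frac d{|X|}\omega$, so $\omega\in V$. Since $E$ has constant diagonal and trace $d$, we also get $\omega(e)=1$. Now evaluate $A_{(\gamma|\rho)}\omega=P_{(\gamma|\rho)}\omega$ at $e$.
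\end{proof}

\section{A Pair of Vectors for Each Eigenspace}

Fix $\mu\vdash k$ and $\lambda\vdash n$ such that $\lambda/\mu$ is a horizontal strip. Let $s$ be any tableau of shape $\mu$, and extend it to a tableau $t$ of shape $\lambda$ by placing $k+1,\dots,n$ in the strip in any order. Then $C_s\le C_t$. The standard tableaux used in \cite{DIL} are one such choice.

For tableaux $p$ and $q$ of shapes $\mu$ and $\lambda$, say that $\{p\},\{q\}$ \emph{covers} $\sigma\in X$ if $\row_q(\sigma(i))=\row_p(i)$ for all $i\in[k]$. Let $1_{\{p\},\{q\}}$ be the indicator of the covered injections. Directly from the definition,
\begin{equation}\label{eq:move}
(a,b)\,1_{\{p\},\{q\}}=1_{\{ap\},\{bq\}}\qquad\text{for all }(a,b)\in G.
\end{equation}
Our two vectors are
\[
u=1_{\{s\},\{t\}}\qquad\text{and}\qquad w=\sum_{\pi\in C_t}\sgn(\pi)\,\delta_{\pi e}.
\]

\begin{lemma}\label{lem:uw}
The vector $u$ is fixed by $R_s\times R_t$. The vector $w$ satisfies $(a,b)w=\sgn(a)\sgn(b)w$ for all $(a,b)\in C_s\times C_t$. Moreover, $\langle w,u\rangle=1$.
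\end{lemma}

\begin{proof}
The first claim is a case of \eqref{eq:move}. For the second, $(a,b)\pi e=(b\pi a^{-1})e$, and $\pi\mapsto b\pi a^{-1}$ permutes $C_t$ because $C_s\le C_t$.

For the third, suppose that $\pi\in C_t$ and $u(\pi e)=1$. Then $\pi$ keeps each $i\in[k]$ in its row and in its column, so it fixes $i$. Each column of $t$ has at most one other entry, so $\pi$ is the identity. Hence $\langle w,u\rangle=u(e)=1$.
\end{proof}

\begin{thm}[Dukes, Ihringer and Lindzey]\label{thm:main}
For every cycle-path type $(\gamma|\rho)$,
\begin{align*}
P_{\mu\otimes\lambda,(\gamma|\rho)}&=\sum_{\sigma\in C_{(\gamma|\rho)}}\sum_{\pi\in C_t}\sgn(\pi)\,1_{\{s\},\{\pi t\}}(\sigma),\\
\omega^{\mu\otimes\lambda}_{(\gamma|\rho)}&=\frac1{|C_{(\gamma|\rho)}|}\sum_{\sigma\in C_{(\gamma|\rho)}}\sum_{\pi\in C_t}\sgn(\pi)\,1_{\{s\},\{\pi t\}}(\sigma).
\end{align*}
\end{thm}

\begin{proof}
Write $A=A_{(\gamma|\rho)}$. Since $1_{\{s\},\{\pi t\}}=\pi u$ and $A$ commutes with $\pi$, the double sum equals
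\[
\sum_{\pi\in C_t}\sgn(\pi)\,(A\pi u)(e)=\sum_{\pi\in C_t}\sgn(\pi)\,(Au)(\pi^{-1}e)=\langle w,Au\rangle.
\]

The components $E_{\alpha\otimes\beta}u$ and $E_{\alpha\otimes\beta}w$ inherit the symmetries in Lemma~\ref{lem:uw}. They lie in $V_{\alpha\otimes\beta}$, which is a sum of copies of $S^\alpha$ under $S_k$ and a sum of copies of $S^\beta$ under $S_n$. If both are nonzero, then Lemma~\ref{lem:young}, applied to $s$ and to $t$, gives $\alpha=\mu$ and $\beta=\lambda$. So only the eigenspace $V_{\mu\otimes\lambda}$ contributes to either $\langle w,Au\rangle$ or $\langle w,u\rangle$, and
\[
\langle w,Au\rangle=P_{\mu\otimes\lambda,(\gamma|\rho)}\,\langle w,u\rangle=P_{\mu\otimes\lambda,(\gamma|\rho)}.
\]
This is the first formula, and Proposition~\ref{prop:eig} gives the second.
\end{proof}

The proof shows that each eigenvalue is a signed count of the edges between the supports of $w$ and $u$. For an illustration, take $k=2$, $n=4$, $\mu=(2)$ and $\lambda=(2,2)$, and let $t$ have rows $12$ and $34$. Writing injections as words, we have $u=\delta_{12}+\delta_{21}$ and $w=\delta_{12}-\delta_{32}-\delta_{14}+\delta_{34}$. The eight pairs have the following types.
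\[
\begin{array}{c|cccc}
 & +12 & -32 & -14 & +34\\ \hline
12 & (1,1\,|\,0,0) & (1\,|\,1,0) & (1\,|\,1,0) & (\varnothing\,|\,1,1)\\
21 & (2\,|\,0,0) & (\varnothing\,|\,2,0) & (\varnothing\,|\,2,0) & (\varnothing\,|\,1,1)
\end{array}
\]
Thus the eigenvalues for the types $(1,1|0,0)$, $(2|0,0)$, $(1|1,0)$, $(\varnothing|2,0)$ and $(\varnothing|1,1)$ are $1$, $1$, $-2$, $-2$ and $2$.

The same description explains a vanishing result that is obtained in \cite{DIL} from sign-reversing involutions. Let $\lambda=(\mu_1+n-k,\mu_2,\mu_3,\dots)$. Every injection in the support of $w$ then has image $[k]$, while every injection in the support of $u$ has at most $\mu_1$ values outside $[k]$. Each path of positive length in their union ends at exactly one such value. If $\rho$ has more than $\mu_1$ positive parts, there are therefore no edges to count, and $\omega^{\mu\otimes\lambda}_{(\gamma|\rho)}=0$.

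\section{An Open Question}

Terms of opposite sign do cancel in $\langle w,Au\rangle$, already for $k=n=3$ and $\mu=\lambda=(2,1)$. It would be interesting to organize this cancellation into a Murnaghan--Nakayama rule for all $k$, extending the rule of \cite{St} for $k=n-1$.

\end{document}
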